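# Fitting ideals, powers of ideals, and the converse of the Hilbert–Burch theorem in every grade

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be an ideal of grade at least $g$ in a Noetherian ring. We prove that $\operatorname{Fitt}_j(I)\subseteq I^{g-j}$ for all $j<g$. In a local ring, for $g\ge 2$, we show that $\operatorname{Fitt}_{g-1}(I)$ contains a minimal generator of $I$ exactly when $I$ is obtained from a perfect ideal of grade two by $g-2$ hypersurface sections. It follows that for $g\ge3$ the equality $\operatorname{Fitt}_{g-1}(I)=I$ characterizes complete intersections of grade $g$, as Eisenbud, Ficarra, Herzog and Moradi expected. We also prove versions with height in place of grade, and we answer their question on one-dimensional Cohen–Macaulay rings.

## 1. Introduction

We write $\mu(I)$ for the minimal number of generators of an ideal $I$, $\overline I$ for its integral closure, and $I_t(A)$ for the ideal of $t$-minors of a matrix $A$. The Fitting ideals $\operatorname{Fitt}_j(I)$ are those of $I$ as a module.

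### Previously known results

The Hilbert–Burch theorem implies that $\operatorname{Fitt}_1(I)=I$ for a perfect ideal of grade two. Eisenbud, Ficarra, Herzog and Moradi [EFHM] studied how an ideal in a Noetherian ring compares with its Fitting ideals in general. To our knowledge, the following are the best results so far.

1. **Containments.** One has $\operatorname{Fitt}_j(I)\subseteq I$ for $j<\operatorname{grade}I$, and $\operatorname{Fitt}_j(I)\subseteq\sqrt I$ for $j<\operatorname{ht}I$ [EFHM, Theorems 1.1(b) and 4.1].

2. **Grade two.** In a local ring, a proper ideal with $\operatorname{grade}I\ge2$ and $\operatorname{Fitt}_1(I)=I$ is perfect of grade two [EFHM, Theorem 3.1]. Miyashita [M] extended this: if $I$ contains a nonzerodivisor and $\operatorname{End}_R(I)=R$, then $\operatorname{Fitt}_1(I)\cong I$ if and only if $\operatorname{pd}I\le1$. He used this to settle the question of [EFHM] on canonical modules.

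3. **Higher grade.** Suppose $\operatorname{grade}I\ge g\ge3$ and $\operatorname{Fitt}_{g-1}(I)=I$. If $I$ is radical, then it is unmixed of grade $g$, and the ring is regular at its associated primes [EFHM, Proposition 3.2]. If $I$ is a squarefree monomial ideal, then it is generated by a regular sequence of length $g$ [EFHM, Theorem 3.3]. The introduction of [EFHM] states the expectation that this last conclusion holds for all ideals in local rings.

4. **Dimension one.** The authors of [EFHM] ask whether every one-dimensional Cohen–Macaulay local ring has a proper ideal with $\operatorname{Fitt}_1(I)=I$. They treat domains of multiplicity two with infinite residue field, and one example of multiplicity four [EFHM, Corollary 3.4 and Examples 3.5].

### New results

Our first theorem replaces the containments in (1) by containments with the optimal exponent.

**Theorem A.** *Let $I$ be a proper ideal of a Noetherian ring $R$, and let $0\le j<g$.*

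*(a) If $\operatorname{grade}I\ge g$, then $\operatorname{Fitt}_j(I)\subseteq I^{g-j}$.*

*(b) If $R$ is local and formally equidimensional and $\operatorname{ht}I\ge g$, then $\operatorname{Fitt}_j(I)\subseteq\overline{I^{g-j}}$.*

The second theorem is a converse of the Hilbert–Burch theorem in every grade. It requires only that the Fitting ideal contain one minimal generator of $I$.

**Theorem B.** *Let $(R,\mathfrak m)$ be a Noetherian local ring and $I$ a proper ideal with $\operatorname{grade}I\ge g\ge2$. The following are equivalent.*

*(i) $\operatorname{Fitt}_{g-1}(I)\not\subseteq\mathfrak mI$.*

*(ii) $I=J+(x_1,\dots,x_{g-2})$, where $J$ is perfect of grade two and $\mathbf x=x_1,\dots,x_{g-2}$ is a regular sequence on $R/J$.*

*Suppose these hold, and let $A$ be a minimal presentation matrix of $J$, of size $(t+1)\times t$. Then $I$ is perfect of grade $g$, $\mu(I)=t+g-1$, and*
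$$\operatorname{Fitt}_{g-1}(I)=\sum_{i=0}^{t}I_{t-i}(A)\,(\mathbf x)^i .$$

*In particular, if $g\ge3$, then $\operatorname{Fitt}_{g-1}(I)=I$ if and only if $I$ is generated by a regular sequence of length $g$.*

The last sentence proves the expectation in (3) in full. The case $g=2$ of the equivalence is implicit in the proofs of the results in (2).

The characterization of complete intersections has a stronger form, in which grade is replaced by height and equality by integral dependence.

**Theorem C.** *Let $R$ be any Noetherian local ring and $I$ a proper ideal with $\operatorname{ht}I\ge g\ge3$. Then*
$$I\subseteq\overline{\operatorname{Fitt}_{g-1}(I)}\iff I\subseteq\operatorname{Fitt}_{g-1}(I)\iff\mu(I)=g .$$

Finally, we answer the question in (4).

**Theorem D.** *Let $(R,\mathfrak m)$ be a one-dimensional Cohen–Macaulay local ring of multiplicity $e$. Then $\operatorname{Fitt}_1(\mathfrak m^N)=\mathfrak m^{e-1}$ for all $N\ge e-1$. Consequently, $R$ has a proper ideal $I$ with $\operatorname{Fitt}_1(I)=I$ if and only if $R$ is not a discrete valuation ring.*

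There is no restriction on the characteristic. Theorems A(b) and C use the existence of big Cohen–Macaulay algebras. The proofs of Theorems A(a), B and D are elementary.

## 2. Preliminaries

Rings are commutative. A ring denoted by $B$ need not be Noetherian.

Let $M$ be a module with $n$ generators. Then $\operatorname{Fitt}_j(M)$ is generated by the $(n-j)$-minors of the matrices whose columns are relations on these generators. It is independent of the generators, commutes with base change, and can only grow on passing to a quotient of $M$ [N, §3.1]. Hence, for a finitely generated ideal $I\subseteq R$ and a ring map $R\to B$,
$$\operatorname{Fitt}_j(I)\,B\subseteq\operatorname{Fitt}_j(IB).\tag{2.1}$$

For $I=(f_1,\dots,f_n)\subseteq B$, let $K=\bigwedge B^n$ be the Koszul complex, with differential $\partial(e_a)=f_a$. Its $1$-cycles are the syzygies of $f_1,\dots,f_n$. If $Z$ is an $n\times t$ matrix with columns $z_1,\dots,z_t$, the coefficients of $z_1\wedge\dots\wedge z_t$ are the $t$-minors of $Z$. Thus, as in the proof of [EFHM, Theorem 1.1], $\operatorname{Fitt}_{n-t}(I)$ is generated by the coefficients of the products of $t$ Koszul $1$-cycles.

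A sequence $y_1,\dots,y_g$ is *weakly regular* if multiplication by $y_r$ is injective on $B/(y_1,\dots,y_{r-1})$ for every $r$. This property survives localization. We need a standard form of the acyclicity lemma, and we include the proof because $B$ need not be Noetherian.

**Lemma 2.1.** *Suppose $I\subseteq B$ contains a weakly regular sequence $y_1,\dots,y_g$. Let $C:0\to C_s\to\dots\to C_0\to0$ be a complex of free modules such that $C_{\mathfrak q}$ is exact for every prime $\mathfrak q\not\supseteq I$. Then $H_i(C)=0$ for $i>s-g$.*

*Proof.* Put $C^{(r)}=C/(y_1,\dots,y_r)C$. We show by descending induction on $r$ that $H_i(C^{(r)})=0$ for $i>s-g+r$. This is trivial for $r=g$.

Let $r<g$ and $i>s-g+r$. The exact sequence
$$0\to C^{(r)}\xrightarrow{\,y_{r+1}\,}C^{(r)}\to C^{(r+1)}\to0$$
and the vanishing of $H_{i+1}(C^{(r+1)})$ show that $y_{r+1}$ acts injectively on $H_i(C^{(r)})$. The complex $C[1/y_{r+1}]$ is a bounded exact complex of free modules, so it is split exact. Hence $H_i(C^{(r)})[1/y_{r+1}]=0$, and therefore $H_i(C^{(r)})=0$. ∎

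In particular, if $I=(f_1,\dots,f_n)$ contains a weakly regular sequence of length $g$, then
$$H_i(K)=0\quad\text{for } i>n-g.\tag{2.2}$$
If $I$ is also proper, then $H_0(K)\neq0$, so $n\ge g$.

For Theorems A(b) and C we use two known results.

- **Big Cohen–Macaulay algebras** (Hochster–Huneke [HH], André [An]). Every Noetherian local ring $(R,\mathfrak m)$ has an algebra $B$ with $\mathfrak mB\ne B$ on which every system of parameters of $R$ is a regular sequence.
- **Solidity** (Hochster [Ho]). If $R$ is a complete local domain and $B$ is such an algebra, there is a nonzero $R$-linear map $B\to R$.

In a Noetherian local ring, a proper ideal of height at least $g$ contains $g$ elements that generate an ideal of height $g$. These elements are part of a system of parameters.

## 3. Products of Koszul cycles

The following proposition is the main step toward Theorem A. Its proof uses the two anticommuting Koszul differentials familiar from the approximation complexes of Herzog, Simis and Vasconcelos [HSV].

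**Proposition 3.1.** *Let $I=(f_1,\dots,f_n)\subseteq B$, and let $0\le p<t$. Suppose that $H_i(K)=0$ for $p<i\le t$. Then for all $1$-cycles $z_1,\dots,z_t$,*
$$z_1\wedge\dots\wedge z_t\in I^{\,t-p-1}\,\partial(K_{t+1}).$$

*Proof.* Let $P=B[T_1,\dots,T_n]$, and let $P_m$ be its homogeneous component of degree $m$. On $K\otimes_BP$ we have the $P$-linear extension of $\partial$. We also have the Koszul differential $\delta$ defined by $\delta(e_a)=T_a$. They satisfy $\delta^2=0$ and $\partial\delta=-\delta\partial$.

Put $\ell_r=\delta(z_r)\in P_1$. Since $z_r$ is a syzygy, $\ell_r(f_1,\dots,f_n)=0$. Let $L=\bigwedge P^t$ be the Koszul complex on $\ell_1,\dots,\ell_t$, with differential $\lambda(\varepsilon_r)=\ell_r$. The map of exterior algebras
$$\phi:L\to K\otimes P,\qquad\varepsilon_r\mapsto z_r,$$
satisfies
$$\partial\phi=0,\qquad\delta\phi=\phi\lambda.\tag{3.1}$$

*Step 1: a system of homotopies.* For $m\ge0$ and $p+m<i\le t$, we construct $P$-linear maps
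$$\sigma_i^m:L_i\to K_{i+1}\otimes P,$$
whose matrices in the standard bases have entries in $P_m$, such that
$$\partial\sigma_i^0=\phi_i,\qquad\qquad\partial\sigma_i^m=\delta\sigma_i^{m-1}+\sigma_{i-1}^{m-1}\lambda\quad(m\ge1).\tag{3.2}$$

We use induction on $m$. For $m\ge1$, both maps on the right are already defined, because $i-1>p+m-1$. For each $m$, the prescribed right-hand side sends the standard basis of $L_i$ into $K_i\otimes P_m$. Since $P_m$ is a free $B$-module, the complex $(K\otimes P_m,\partial)$ is exact in degree $i$. So it suffices to check that $\partial$ kills the right-hand side.

For $m=0$ this is part of (3.1). For $m=1$, (3.1) gives
$$\partial\bigl(\delta\sigma_i^0+\sigma_{i-1}^0\lambda\bigr)=-\delta\phi_i+\phi_{i-1}\lambda=0 .$$
For $m\ge2$, the induction hypothesis and $\delta^2=\lambda^2=0$ give
$$\partial\bigl(\delta\sigma_i^{m-1}+\sigma_{i-1}^{m-1}\lambda\bigr)
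=-\delta\bigl(\delta\sigma_i^{m-2}+\sigma_{i-1}^{m-2}\lambda\bigr)+\bigl(\delta\sigma_{i-1}^{m-2}+\sigma_{i-2}^{m-2}\lambda\bigr)\lambda=0 .$$
This completes the construction.

*Step 2: specialization.* Substitute $T_a=f_a$ in all these matrices, and let $\tau^m$ be the specialization of $\sigma_t^m$. Under this substitution $\delta$ becomes $\partial$ and $\lambda$ becomes zero, while the matrices of $\partial$ and $\phi$ are unchanged. So (3.2) with $i=t$ gives
$$\phi_t=\partial\tau^0=\partial\tau^1=\dots=\partial\tau^{t-p-1}.$$
The entries of $\tau^{t-p-1}$ are forms of degree $t-p-1$ evaluated at $f_1,\dots,f_n$, so they lie in $I^{t-p-1}$. Applying both ends of the equality to $\varepsilon_1\wedge\dots\wedge\varepsilon_t$ proves the proposition. ∎

**Corollary 3.2.** *If a finitely generated proper ideal $I\subseteq B$ contains a weakly regular sequence of length $g$, then $\operatorname{Fitt}_j(I)\subseteq I^{g-j}$ for $0\le j<g$.*

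*Proof.* By (2.2), Proposition 3.1 applies with $p=n-g$ and $t=n-j$. Boundaries have coefficients in $I$. Hence every product of $t$ one-cycles has coefficients in $I^{t-p}=I^{g-j}$. ∎

**Proof of Theorem A.** Part (a) is a special case of Corollary 3.2.

For (b), integral dependence can be tested in the rings $D=\widehat R/\mathfrak p$, where $\mathfrak p$ runs over the minimal primes of $\widehat R$ [HS, Propositions 1.1.5 and 1.6.2]. By hypothesis $\dim D=\dim R$, so a system of parameters of $R$ is also one of $D$.

Let $B$ be a big Cohen–Macaulay $D$-algebra. Then $IB$ is proper and contains a regular sequence of length $g$. By (2.1) and Corollary 3.2, every $u\in\operatorname{Fitt}_j(I)$ satisfies $uB\subseteq I^{g-j}B$.

Choose a nonzero $D$-linear map $\theta:B\to D$, and put $\mathfrak b=\theta(B)$. Applying $\theta$ gives $u\mathfrak b\subseteq I^{g-j}\mathfrak b$. The ideal $\mathfrak b$ is a faithful, finitely generated $D$-module. By the determinant trick, $u$ is integral over $I^{g-j}D$. ∎

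In the graded case we obtain lower bounds on the degrees of syzygies.

**Corollary 3.3.** *Let $I$ be an ideal of height $g$ in a polynomial ring $S$ over any field, generated by $n$ forms of degree $d\ge1$. Let $z_1,\dots,z_t$ be $S$-linearly independent syzygies, where the entries of $z_r$ are forms of degree $d_r$. Then*
$$d_1+\dots+d_t\ge(t-n+g)\,d .$$
*In particular, if the linear syzygies generate a module of rank $n-1$, then $n\ge(g-1)d+1$.*

*Proof.* We may assume $t>n-g$. Some $t$-minor of $(z_1|\cdots|z_t)$ is a nonzero form of degree $\sum d_r$. It lies in $I^{t-n+g}$ by Theorem A. ∎

The bound $n\ge(g-1)d+1$ appears in [G] for virtually linearly presented ideals primary to the homogeneous maximal ideal. Corollary 3.3 needs only a condition on the rank of the linear syzygies.

## 4. The converse of the Hilbert–Burch theorem

We first show that a single minor outside $\mathfrak mI$ forces a determinantal description of $I$.

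**Proposition 4.1.** *Let $(B,\mathfrak n)$ be a local ring. Suppose $I=(f_1,\dots,f_n)\subseteq\mathfrak n$ contains a weakly regular sequence of length $g\ge2$, and put $t=n-g+1$. Let $Z$ be an $n\times t$ matrix of syzygies with $I_t(Z)\not\subseteq\mathfrak nI$. Then, after renumbering the $f_a$ and the rows of $Z$,*
$$I=I_t(A)+(f_{t+2},\dots,f_n),$$
*where $A$ consists of the first $t+1$ rows of $Z$.*

Note that the list $f_{t+2},\dots,f_n$ has $g-2$ elements.

*Proof.* Let $z\in K_t$ be the exterior product of the columns of $Z$. It is a cycle, so by (2.2) we have $z=\partial w$ for some $w\in K_{t+1}$. If all coefficients of $w$ were in $\mathfrak n$, all coefficients of $z$ would be in $\mathfrak nI$. So some coefficient $u$ of $w$ is a unit. Renumber so that $u$ is the coefficient of $e_1\wedge\dots\wedge e_{t+1}$.

Fix $i\le t+1$, and compare the coefficients of $e_1\wedge\dots\wedge\widehat{e_i}\wedge\dots\wedge e_{t+1}$ in $z=\partial w$. On the left we get $\det A_i$, where $A_i$ is $A$ with row $i$ deleted. On the right, the contributions come from basis elements with one additional index. That index is either $i$ or at least $t+2$. Thus
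$$\det A_i\equiv\pm uf_i\pmod{(f_{t+2},\dots,f_n)}\qquad(1\le i\le t+1),$$
and the assertion follows. ∎

For a $(t+1)\times t$ matrix $A$ with $t\ge1$, put $\Delta_i=(-1)^i\det A_i$. We have the Hilbert–Burch complex
$$F(A):\quad0\to B^t\xrightarrow{\ A\ }B^{t+1}\xrightarrow{(\Delta_1,\dots,\Delta_{t+1})}B\to0 .$$
It is split exact wherever some $\Delta_i$ is a unit, since the columns of $A$ together with $e_i$ then form a basis.

**Lemma 4.2.** *Let $J=I_t(A)$ and $\mathbf x=x_1,\dots,x_{g-2}$, where $g\ge2$. Suppose that $I=J+(\mathbf x)$ is a proper ideal of $B$ containing a weakly regular sequence of length $g$.*

*(a) The complex $F(A)\otimes K(\mathbf x)$ is a free resolution of $B/I$.*

*(b) $\operatorname{Fitt}_{g-1}(I)=\sum_{i=0}^tI_{t-i}(A)(\mathbf x)^i$.*

*(c) If $g\ge3$, some prime ideal contains $J$ but not $I$.*

*(d) If $B$ is Noetherian and local, then $J$ is perfect of grade two and $\mathbf x$ is a regular sequence on $B/J$.*

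*Proof.* (a) The complex has length $g$, and its zeroth homology is $B/I$. At a prime not containing $I$, one of the two factors is split exact, so the tensor product is exact. Apply Lemma 2.1.

(b) Use the $t+g-1$ generators $\Delta_i,x_l$ of $I$, with corresponding basis vectors $e_i,e'_l$. By (a), their syzygies are generated by the columns of $A$ and the vectors
$$x_le_i-\Delta_ie'_l,\qquad x_le'_{k}-x_{k}e'_l .$$
So $\operatorname{Fitt}_{g-1}(I)$ is generated by the $t$-minors of the matrix with these columns.

Both sides of (b) contain $J$, so we may compute modulo $J$. Then every column not coming from $A$ has entries in $(\mathbf x)$. By Laplace expansion, a $t$-minor using exactly $t-i$ columns of $A$ lies in $I_{t-i}(A)(\mathbf x)^i$.

Conversely, take a $(t-i)$-minor $\eta$ of $A$ and a product $x_{l_1}\cdots x_{l_i}$. Choose distinct rows $r_1,\dots,r_i$ of $A$ that are not used by $\eta$. Adjoin these rows and the columns $x_{l_1}e_{r_1},\dots,x_{l_i}e_{r_i}$ to the submatrix defining $\eta$. The result is block triangular, with determinant $\pm\eta\,x_{l_1}\cdots x_{l_i}$.

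(c) Otherwise $F(A)$ is exact at every prime not containing $I$. Lemma 2.1 then gives $H_i(F(A))=0$ for $i>2-g$. Taking $i=0$ gives $B/J=0$, a contradiction.

(d) Put $C_{[r]}=F(A)\otimes K(x_1,\dots,x_r)$. This is the mapping cone of multiplication by $x_r$ on $C_{[r-1]}$. Suppose $C_{[r]}$ is acyclic. Then $x_r$ acts surjectively on $H_i(C_{[r-1]})$ for $i>0$, and injectively on $H_0(C_{[r-1]})$. By Nakayama's lemma, $C_{[r-1]}$ is acyclic.

Descending from (a), we find that $\mathbf x$ is regular on $B/J$ and that $F(A)$ is acyclic. By the Hilbert–Burch theorem [BH, Theorem 1.4.17], $J$ is perfect of grade two. ∎

We record a consequence of (b). If $(B,\mathfrak n)$ is local, the entries of $A$ lie in $\mathfrak n$, and $t\ge2$, then every summand with $i\ge1$ lies in $\mathfrak nI$. Hence
$$\operatorname{Fitt}_{g-1}(I)\subseteq J+\mathfrak nI.\tag{4.1}$$

**Proof of Theorem B.** Assume (i). Choose $n$ generators of $I$ and put $t=n-g+1$. The ideal $\operatorname{Fitt}_{g-1}(I)$ is the sum of the ideals $I_t(Z)$ over all $n\times t$ matrices $Z$ of syzygies. So one of these is not contained in $\mathfrak mI$. Proposition 4.1 and Lemma 4.2(d) give (ii).

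Assume (ii), and let $A$ be a minimal presentation matrix of $J$. By the Hilbert–Burch theorem, $A$ has size $(t+1)\times t$ for some $t\ge1$, and $J=I_t(A)$. The resolution in Lemma 4.2(a) is minimal and has length $g$. Thus $I$ is perfect of grade $g$, and it is minimally generated by
$$\Delta_1,\dots,\Delta_{t+1},\ x_1,\dots,x_{g-2}.$$
Lemma 4.2(b) gives the stated formula. In particular $\Delta_1\in\operatorname{Fitt}_{g-1}(I)\setminus\mathfrak mI$, which proves (i).

Finally, let $g\ge3$ and $\operatorname{Fitt}_{g-1}(I)=I$. Then (i) holds by Nakayama's lemma. If $t\ge2$, then (4.1) gives $x_1\in J+\mathfrak mI$, contradicting the minimality of the generators above. So $t=1$ and $\mu(I)=g=\operatorname{grade}I$. Hence $I$ is generated by a regular sequence of length $g$.

Conversely, the syzygies of a regular sequence of length $g$ are generated by the Koszul relations. Their entries generate $I$, so $\operatorname{Fitt}_{g-1}(I)=I$. ∎

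Fitting ideals commute with localization, so we also obtain a global statement.

**Corollary 4.3.** *Let $I$ be a proper ideal of a Noetherian ring with $\operatorname{grade}I\ge g\ge3$. Then $\operatorname{Fitt}_{g-1}(I)=I$ if and only if $I_{\mathfrak p}$ is generated by a regular sequence of length $g$ for every prime $\mathfrak p\supseteq I$.*

## 5. Height in place of grade

**Proof of Theorem C.** Let $\mathfrak m$ be the maximal ideal of $R$, and put $\mathfrak f=\operatorname{Fitt}_{g-1}(I)$. If $\mu(I)=g$, then $\mathfrak f$ contains the entries of the Koszul relations, so $I\subseteq\mathfrak f\subseteq\overline{\mathfrak f}$.

By Krull's height theorem, $n=\mu(I)\ge g$. It remains to assume $n>g$ and prove $I\not\subseteq\overline{\mathfrak f}$. Put $t=n-g+1\ge2$, and fix minimal generators $f_1,\dots,f_n$ of $I$.

Localize a big Cohen–Macaulay $R$-algebra at a prime containing the image of $\mathfrak m$. This gives a local homomorphism $R\to(B,\mathfrak n)$ such that $IB$ contains a weakly regular sequence of length $g$.

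*Claim.* There is a prime $\mathfrak q$ of $B$ with
$$IB\not\subseteq\mathfrak q\qquad\text{and}\qquad\mathfrak fB\subseteq\mathfrak q+\mathfrak nIB .$$

Suppose first that $\mathfrak fB\subseteq\mathfrak nIB$. The ideal $IB$ contains a nonzerodivisor of the nonzero ring $B$. This element is not nilpotent, and we take for $\mathfrak q$ any prime avoiding it.

Otherwise there is an $n\times t$ matrix $Z$ of syzygies over $R$ with $I_t(Z)B\not\subseteq\mathfrak nIB$. Its entries lie in $\mathfrak m$, because the $f_a$ are minimal generators. Proposition 4.1, applied over $B$, gives $IB=J+(\mathbf x)$. Here $\mathbf x$ has $g-2$ elements, and $J=I_t(A)B$ for a $(t+1)\times t$ submatrix $A$ of $Z$. By (2.1) and (4.1),
$$\mathfrak fB\subseteq\operatorname{Fitt}_{g-1}(IB)\subseteq J+\mathfrak nIB .$$
Lemma 4.2(c) supplies a prime $\mathfrak q$ containing $J$ but not $IB$. This proves the claim.

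Choose a valuation ring $(V,\mathfrak m_V)$ dominating the local domain $B/\mathfrak q$. The ideal $IV$ is nonzero, and it is generated by one of the $f_a$, say $f$. By the claim, $\mathfrak fV\subseteq f\,\mathfrak m_V$. An equation
$$f^r+c_1f^{r-1}+\dots+c_r=0,\qquad c_i\in\mathfrak f^{\,i},$$
would give $f^r\in f^r\mathfrak m_V$. This is impossible, since $f\ne0$ in $V$. Thus $f\notin\overline{\mathfrak f}$. ∎

## 6. Dimension one

**Proof of Theorem D.** If $e=1$, then $R$ is a discrete valuation ring. Every ideal is then principal and has first Fitting ideal $R$, so both assertions hold.

Let $e\ge2$. It suffices to prove the formula, since $I=\mathfrak m^{e-1}$ is then a proper ideal with $\operatorname{Fitt}_1(I)=I$. After the faithfully flat extension $R\to R[X]_{\mathfrak mR[X]}$, we may assume that $k=R/\mathfrak m$ is infinite.

Choose a nonzerodivisor $x\in\mathfrak m$ with $\mathfrak m^{r+1}=x\mathfrak m^r$ for $r\gg0$. In the total ring of fractions, put
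$$S=R[\mathfrak m/x]=x^{-r}\mathfrak m^r\qquad(r\gg0).$$
Then $S$ is a finite $R$-algebra, $\mathfrak mS=xS$, and $\mu_R(S)=\dim_k\mathfrak m^r/\mathfrak m^{r+1}=e$. Choose minimal $R$-module generators $s_1=1,s_2,\dots,s_e$ of $S$, and put $\mathfrak f=\operatorname{Fitt}_1^R(S)$. By minimality, $\mathfrak f\subseteq\mathfrak m^{e-1}$.

*Step 1: $\mathfrak f$ is an ideal of $S$.* Let $Z$ be an $e\times(e-1)$ matrix of relations on $s_1,\dots,s_e$, and let $D_a$ be its minor omitting row $a$. Over $S$, the first row of $Z$ equals $-\sum_{a\ge2}s_a\cdot(\text{row }a)$. Hence $D_a=\pm s_aD_1$, and
$$I_{e-1}(Z)=\sum_aRs_aD_1=D_1S .$$
The ideal $\mathfrak f$ is the sum of these ideals of $S$.

*Step 2: $x^{e-1}\in\mathfrak f$.* Write $\mathfrak m=(y_1,\dots,y_v)$ and $u_l=y_l/x$, so that $S=R[u_1,\dots,u_v]$. Choose $e\times e$ matrices $M_l$ over $R$ with $u_ls_a=\sum_b(M_l)_{ba}s_b$. The columns of
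$$y_l\,\mathrm{Id}-xM_l=x\,(u_l\,\mathrm{Id}-M_l)$$
are relations over $R$ on $s_1,\dots,s_e$. Consider the matrix over $S$
$$\Psi=\bigl(u_1\mathrm{Id}-M_1\ \big|\ \cdots\ \big|\ u_v\mathrm{Id}-M_v\bigr).$$
By Step 1, $x^{e-1}I_{e-1}(\Psi)\subseteq\mathfrak fS=\mathfrak f$. So it suffices to show that $I_{e-1}(\Psi)=S$.

Let $\kappa\supseteq k$ be the residue field of a maximal ideal of $S$, and let $\bar u_l$ be the image of $u_l$ in $\kappa$. The images of the $s_a$ form a $k$-basis of $S/\mathfrak mS$. Thus a row vector $\theta\in\kappa^e$ is the same as a $k$-linear map $\theta:S/\mathfrak mS\to\kappa$. The equation $\theta\Psi=0$ says that
$$\theta(u_ls)=\bar u_l\,\theta(s)\qquad\text{for all } l \text{ and } s.$$
The $u_l$ generate $S/\mathfrak mS$ as a $k$-algebra, so such a map is determined by $\theta(1)$. Hence $\Psi$ has rank at least $e-1$ over $\kappa$. This holds at every maximal ideal of $S$, so $I_{e-1}(\Psi)=S$.

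*Conclusion.* The two steps give
$$\mathfrak m^{e-1}\subseteq\mathfrak m^{e-1}S=x^{e-1}S\subseteq\mathfrak f\subseteq\mathfrak m^{e-1},$$
so all these ideals are equal. For $N\ge e-1$ it follows that $\mathfrak m^N=x^NS\cong S$. Therefore $\operatorname{Fitt}_1(\mathfrak m^N)=\mathfrak f=\mathfrak m^{e-1}$. ∎

For $R=k[[t^4,t^5]]$, the ideal $\mathfrak m^{e-1}$ is $(t^{12},t^{13},t^{14},t^{15})$. This is the example in [EFHM, Examples 3.5(b)].

## 7. Sharpness

**The exponent in Theorem A.** If $I$ is generated by a regular sequence of length $g$, then $\operatorname{Fitt}_j(I)=I^{g-j}$ for $1\le j<g$ [EFHM, Theorem 1.1(a)]. By localization, the exponent cannot be raised in this range for any ideal that is a complete intersection of grade $g$ at some prime.

**Equidimensionality in Theorem A(b).** In $R=k[[x,y,z]]/(xy,xz)$, the ideal $I=(x^2+y,z)$ has height two. The relation $xz=0$ gives $x\in\operatorname{Fitt}_1(I)$. Reducing modulo $(y,z)$ shows that $x\notin\overline I$. So the hypothesis cannot be dropped.

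**The conclusion of Theorem C.** Let $R=k[[x_1,\dots,x_g,y]]/(y^2,x_1^2y)$ and $I=(x_1,\dots,x_g)$, an ideal of height $g$. Its syzygies are generated by the Koszul relations and $x_1y\,e_1$. Thus $\operatorname{Fitt}_{g-1}(I)=I$, although $\operatorname{grade}I=g-1$. Under a height hypothesis, one therefore cannot conclude that $I$ is generated by a regular sequence.

**Equality for smaller $j$.** A Gorenstein ideal of grade three in a regular local ring is generated by the submaximal Pfaffians of its alternating presentation matrix [BE]. Up to sign, the submaximal minors of that matrix are the products of two such Pfaffians, so $\operatorname{Fitt}_1(I)=I^2$. Thus equality in Theorem A(a) for some $j\le g-2$ need not force a complete intersection. Theorem B settles the equality case $j=g-1$. We do not classify the equality cases for smaller $j$.
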